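# Analysis of the $D_s^*D^*K^*$ and $D_{s1}D_1K^*$ vertices in light-cone sum rules beyond next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The couplings of the $D_s^*D^*K^*$ and $D_{s1}D_1K^*$ vertices are studied with an on-shell $K^*$. The leading-twist radiative corrections of order $\beta_0^{n-1}\alpha_s^n$ are derived for every $n$, with exact charm-mass dependence and for a general distribution amplitude. The same formula covers both vertices. It gives the complete leading-twist $O(\alpha_s)$ term, and the $O(\beta_0\alpha_s^2)$ term is also written explicitly. The one-loop result corrects a threshold term in the most recent calculation of the vector vertex, removing an enhancement of about 10%. The two-loop term lowers the leading-twist contribution by a further 9–10%. We find $g_{D_s^*D^*K^*}=2.4\pm0.5$ and $g_{D_{s1}D_1K^*}=2.1\pm0.7$.

*Keywords:* Coupling constants, Light-cone sum rules, Radiative corrections, Charmed mesons

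## I. INTRODUCTION

The couplings of charmed mesons to light vector mesons enter the description of final-state rescattering, charmonium absorption and hadronic molecules. Most of them cannot be measured in a decay and have to be calculated.

Three-point sum rules (3PSR) have been applied to many such vertices [1]. Janbazi, Khosravi and Noori [2] obtained $g_{D_s^*D^*K^*}$ and $g_{D_{s1}D_1K^*}$ in this way, at leading order (LO) in $\alpha_s$, by extrapolating a fitted form factor to the meson pole. Light-cone sum rules (LCSR) [3] avoid this extrapolation. They are known at next-to-leading order (NLO) for $D^*D\pi$ [4], $D^*DV$ and $DDV$ [5]. The couplings to the $\rho$ have also been extracted from dispersion relations [6].

Two works are closest to the present one. Aliev and Şimşek [7] treated both of our vertices in LCSR at LO. Wang [8] recently treated the vector vertex at NLO, using the asymptotic distribution amplitude (DA) in the one-loop spectral density. To our knowledge, no radiative correction is available for the axial vertex, and none beyond one loop for the vector vertex. Terms of order $\beta_0\alpha_s^2$ are known for the $B\to\pi$ form factors [9], which require only a single dispersion relation.

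In this study, the terms $\beta_0^{n-1}\alpha_s^n$ of the double dispersion relation are obtained to all orders for both vertices. We combine an integral representation of the Deser–Gilbert–Sudarshan type [10] with the standard summation of quark-loop chains [11]. No double discontinuity has to be computed.

Let $(H_1,H_2)$ denote $(D^*,D_s^*)$ or $(D_1,D_{s1})$. The dimensionless coupling $g$ is defined by the term

$$
\mathcal L= ig\,K^{*\mu}\left(H_2^\alpha\,\partial_\mu\bar H_{1\alpha}-\partial_\mu H_2^\alpha\,\bar H_{1\alpha}\right)+\dots \tag{1}
$$

of the Lagrangian in Ref. [2]. It is the charge coupling of Ref. [8]. Up to a phase convention,

$$
\langle H_1(p,\varepsilon_1)K^*(q,\eta)|H_2(p',\varepsilon_2)\rangle=-2g\,(\eta^*\!\cdot p)(\varepsilon_1^*\!\cdot\varepsilon_2)+\dots, \tag{2}
$$

where $p'=p+q$ and the omitted terms contain $\varepsilon_1^*\cdot q$ or $\varepsilon_2\cdot q$.

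Section II presents the sum rules, Section III the numerical analysis and Section IV the conclusion. Appendix-A derives the all-order formula. Appendix-B gives its expansion and several checks.

## II. THE STRONG COUPLINGS OF THE $D_s^*D^*K^*$ AND $D_{s1}D_1K^*$ VERTICES

We consider the correlation functions

$$
\Pi^{V,A}_{\mu\alpha}=i\int d^4x\,e^{ipx}\langle K^*(q,\eta)|\mathcal T\{\bar u\Gamma_\mu c(x)\;\bar c\,\Gamma_\alpha s(0)\}|0\rangle, \tag{3}
$$

with $\Gamma_\mu=\gamma_\mu$ for $V$ and $\Gamma_\mu=\gamma_\mu\gamma_5$ for $A$. Throughout, $\bar x=1-x$, $\hat k=\gamma\cdot k$, $m$ is the $\overline{\rm MS}$ charm mass at the scale $\mu$, and $L=\ln(\mu^2/m^2)$.

To select the Lorentz structure, we contract with a vector $e$ orthogonal to $p$, $q$ and $\eta^*$, with $e^2=-1$:

$$
e^\mu e^\alpha\Pi_{\mu\alpha}=f_{K^*}m_{K^*}(\eta^*\!\cdot p)\,F(p^2,p'^2). \tag{4}
$$

Spin-zero states and the omitted terms of Eq. (2) drop out. With masses $m_{1,2}$ and decay constants $f_{1,2}$, the phenomenological side is

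$$
F=\frac{2g\,f_1f_2m_1m_2}{f_{K^*}m_{K^*}(m_1^2-p^2)(m_2^2-p'^2)}+\dots \tag{5}
$$

On the QCD side, the two channels are related by a familiar chirality argument. In any gluon background the charm propagator obeys $\gamma_5S(m)\gamma_5=-S(-m)$, and closed charm loops are even in $m$. Therefore, at every order of the operator product expansion,

$$
F^A(m)=F^V(-m). \tag{6}
$$

We neglect light-quark masses in the coefficient functions. The coefficients of chiral-even operators are then equal in the two channels, and those of chiral-odd operators are opposite. In particular, the contribution of the longitudinal twist-two DA $\phi(u)$ is common to both vertices.

We write this contribution as

$$
F_{\rm tw2}=\int_0^1dy\int_1^\infty ds\,\frac{m^2\,\Phi(s,y)}{(sm^2-\bar y\,p^2-y\,p'^2)^2}. \tag{7}
$$

Its double Borel transform, with $M_1^2=M^2/\bar u_0$ and $M_2^2=M^2/u_0$, is

$$
m^2\int_1^\infty ds\,e^{-sm^2/M^2}\,\Phi(s,u_0).
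$$

By uniqueness of the Laplace transform, $\Phi(s,u_0)$ is the double spectral density integrated along the line $\bar u_0s_1+u_0s_2=sm^2$. The usual triangular duality region [4,8] is thus simply $sm^2<s_0$.

In the large-$\beta_0$ approximation one keeps the highest power of $n_f$ at each order and replaces $-2n_f/3$ by $\beta_0=11-2n_f/3$. Then

$$
\Phi=\phi(y)+a\sum_{n\ge1}b^{\,n-1}\Phi_n,\qquad a=\frac{C_F\alpha_s}{4\pi},\qquad b=\frac{\beta_0\alpha_s}{4\pi}. \tag{8}
$$

The term $\Phi_1$ is the full one-loop correction.

To state the result, introduce two variables $\epsilon$ and $\tau$, and put $\nu=\tau-\epsilon$ and $\omega=s-1$. Define, by analytic continuation in $\tau$ where necessary,

$$
\{J_0,J_1,J_2\}=\frac{2}{\Gamma(1+\nu)\Gamma(1-\tau)}\int_{1/s}^1dx\,\frac{x^{1+\nu}}{[\bar x(xs-1)]^{\tau}}\left\{1,\frac1{\bar x},\frac1x\right\}, \tag{9}
$$

and the following combinations:

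$$
\begin{aligned}
\rho&=-\tau J_1-[1+\epsilon(1-\epsilon-\tau)]J_0,\\
H&=\rho+(1+\nu)J_1,\\
Y&=(1-\epsilon)[(1-\epsilon-\tau)J_1-2J_0],\\
N&=\frac{Y}{(1+\nu)(2+\nu)}+\int_\omega^\infty\frac{d\omega'}{\omega'}\left[\frac{2\rho}{1+\nu}-(1-\epsilon)J_0+2\,\frac{(2-\epsilon)J_2-(1-\epsilon)J_0}{\omega'}\right]_{s=1+\omega'},\\
\Sigma_0&=-\frac{2(3-2\epsilon)(1-\tau)\Gamma(\tau)\Gamma(1-2\tau)}{\Gamma(3-\epsilon-\tau)} .
\end{aligned} \tag{10}
$$

The DA is assumed Lipschitz continuous and is set to zero outside $[0,1]$. It enters through $\psi_+(z)=\phi(y/\bar z)/\bar z$ and $\psi_-(z)=\phi(1-\bar y/\bar z)/\bar z$, in the combinations

$$
\begin{aligned}
w(\lambda)&=\int_0^1dt\,\bar t^{\,\nu}\,[\psi_+(\lambda t)+\psi_-(\lambda t)-2\phi(y)],\\
v&=\frac1{1+\nu}\int_0^1dz\,\bar z^{\,\nu}\,[y\psi_+(z)+\bar y\psi_-(z)-\bar z\phi(y)].
\end{aligned} \tag{11}
$$

All the corrections in Eq. (8) are generated by

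$$
G(\epsilon,\tau)=\tau\mathcal K\left\{\phi(y)\,[2\Sigma_0\,\delta(\omega)+N(s)]+\int_0^1\frac{d\lambda}{\lambda}\,w(\lambda)\,H\!\left(1+\frac\omega\lambda\right)+v\,Y(s)\right\}, \tag{12}
$$

where

$$
\mathcal K=e^{\gamma_E\epsilon+\tau L}P^{\tau/\epsilon-1},\qquad P=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)} .
$$

The function $G$ is regular at the origin. If $G=\sum G_{ij}\epsilon^i\tau^j$, then in the $\overline{\rm MS}$ scheme

$$
\Phi_n=(n-1)!\,G_{0n}+\frac{(-1)^{n-1}}{n}\,G_{n0}. \tag{13}
$$

Equations (12) and (13) are our main result; see Appendix-A. The functions $\Phi_1$ and $\Phi_2$ are given in Eqs. (B5) and (B6).

The threshold term of $\Phi_n$ is $-2k_n\,\phi(y)\,\delta(\omega)$, with

$$
k_1=4+3L,\qquad k_2=\frac{71}{8}+\pi^2+\frac{13}{2}L+\frac32L^2. \tag{14}
$$

For the asymptotic DA, $\Phi_1(s,\frac12)$ corresponds to $-2f_g(2\omega)$ in Eq. (36) of Ref. [8]. The regular parts agree in every comparison made in Appendix-B. However, that reference has $1+3L$ in place of $k_1$.

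This coefficient can be fixed without our loop calculation. The term $\delta(\omega)$ represents the double pole of the charm propagator, which must disappear when the pole mass is used. Hence $m_{\rm pole}/m=1+ak_1+abk_2+\dots$, and Eq. (14) is indeed the known mass relation [12]. The magnetic sum rule of Ref. [8] also has $4+3L$. The difference of 3 is what would arise if the factor $1-\epsilon$ from a transverse trace multiplied the mass pole $3/\epsilon$ before its subtraction.

The higher-twist terms are included at tree level, with the DAs of Ref. [13]. Since $\hat e\hat x\hat e=\hat x+2(e\cdot x)\hat e$, the required chiral-even matrix element is

$$
\begin{aligned}
\langle K^*|\bar u(x)\,\hat e\hat x\hat e\,s(0)|0\rangle={}&f_{K^*}m_{K^*}(\eta^*\!\cdot x)\int_0^1du\,e^{iuqx}\\
&\times\Big\{\phi+\frac{m_{K^*}^2}{16}x^2\phi_4+\frac{m_{K^*}^2}{2}\,[x^2+2(e\cdot x)^2]\,\chi\Big\}.
\end{aligned}
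$$

Here $\phi_4=\mathbb A$ and $\chi(u)=\int_0^udu'\,(u-u')\,\mathbb C(u')$ in the notation of Ref. [13]. Let $\Delta_u=m^2-(p+uq)^2$. After Fourier transformation with the charm propagator, the factors $1$, $x^2$ and $(e\cdot x)^2$ become $1/\Delta_u$, $-4/\Delta_u^2-8m^2/\Delta_u^3$ and $2/\Delta_u^2$. Adding the chiral-odd twist-three term [8] gives

$$
F^{V,A}_{\rm tree}=\int_0^1du\left[\frac{\phi}{\Delta_u}\pm\frac{f^\perp_{K^*}}{f_{K^*}}\frac{m\,m_{K^*}\psi_3^\parallel}{\Delta_u^2}-\frac{m_{K^*}^2\phi_4}{4}\left(\frac1{\Delta_u^2}+\frac{2m^2}{\Delta_u^3}\right)-\frac{4m^2m_{K^*}^2\chi}{\Delta_u^3}\right]. \tag{15}
$$

Three-particle twist-four terms are omitted. The twist-three term, whose sign follows from Eq. (6), is absent from Ref. [7], where the scalar matrix element is set to zero.

We now equate the two sides at $u_0=\frac12$ and expand $\Delta_u$ to first order in $m_{K^*}^2$. With $\kappa=m^2/M^2$, the sum rules are

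$$
\begin{aligned}
g={}&\frac{f_{K^*}m_{K^*}}{2f_1f_2m_1m_2}\,e^{\frac{m_1^2+m_2^2-2m^2}{2M^2}}\Big\{m^2\,(I_0+aI_1+abI_2+\dots)\\
&\pm\frac{f^\perp_{K^*}}{f_{K^*}}\,m\,m_{K^*}\psi_3^\parallel-\frac{m_{K^*}^2}{4}\,[\phi+(1+\kappa)\phi_4+8\kappa\chi]\Big\}_{u=1/2}.
\end{aligned} \tag{16}
$$

The upper sign gives $g_{D_s^*D^*K^*}$ and the lower sign $g_{D_{s1}D_1K^*}$. The integrals are

$$
I_n=\int_0^{s_0/m^2-1}d\omega\,e^{-\kappa\omega}\,\Phi_n(1+\omega,\tfrac12),\qquad \Phi_0=\phi(\tfrac12), \tag{17}
$$

with $\delta(\omega)$ included in full.

## III. NUMERICAL ANALYSIS

We take $\mu=1.5$ GeV, $\alpha_s=0.35$, $m=1.20$ GeV and $\beta_0=9$. The masses of $K^*$, $D^*$, $D_s^*$, $D_1$ and $D_{s1}$ are 0.892, 2.010, 2.112, 2.42 and 2.46 GeV. The heavy-meson decay constants, in MeV, are $f_{D^*}=228.5\pm7.7$ and $f_{D_s^*}=271.6\pm5.0$ as in Ref. [8], and $f_{D_1}=219\pm11$ and $f_{D_{s1}}=225\pm20$ as in Ref. [2].

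The twist-two DA is $\phi=6u\bar u\,[1+a_2C_2^{3/2}(2u-1)]$. The parameters of Ref. [14], evolved to 1.5 GeV, are $f_{K^*}=204\pm7$ MeV, $f^\perp_{K^*}=152\pm6$ MeV and $a_2=0.13\pm0.07$. We choose $\psi_3^\parallel(\frac12)=1.2\pm0.3$, which reproduces the twist-three term of Ref. [8] and covers the asymptotic value $3/2$. For twist four we use the asymptotic values $\phi_4(\frac12)=3/2$ and $\chi(\frac12)=-3/32$, and assign a 50% error to the whole term.

The Borel parameter is $M^2=4.5\pm1.0$ GeV$^2$. The thresholds are $s_0=7.0\pm0.5$ GeV$^2$ for the vector vertex [8] and $9.0\pm0.5$ GeV$^2$ for the axial vertex [7].

The integrals were evaluated by hand, by quadrature on the grid $\omega=2^j$. Table I lists values of the spectral functions.

**TABLE I.** Regular parts of $\Phi_{1,2}(1+\omega,\frac12)$ at the central input.

| $\omega$ | 1/16 | 1/8 | 1/4 | 1/2 | 1 | 2 | 4 | 8 |
|---|---|---|---|---|---|---|---|---|
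| $\Phi_1$ | 16.99 | 13.36 | 9.87 | 6.79 | 4.44 | 3.02 | 2.45 | 2.49 |
| $\Phi_2$ | 98.1 | 62.5 | 34.2 | 14.2 | 2.4 | −2.8 | −4.1 | −3.8 |

Including the threshold terms, we obtain

$$
\begin{array}{llll}
V:& I_0=3.325-4.99\,a_2,& I_1=-0.98-1.0\,a_2,& I_2=-28.0,\\
A:& I_0=3.814-5.72\,a_2,& I_1=-0.72+3.1\,a_2,& I_2=-29.6+2\,a_2 .
\end{array} \tag{18}
$$

In the vector channel the $a_2$ dependence of $I_2$ is negligible. The resulting contributions to the couplings are shown in Table II.

**TABLE II.** Contributions to the couplings. The first numerical column is Table II of Ref. [8] divided by $f_{D^*}f_{D_s^*}$.

| Term | $D_s^*D^*K^*$, Ref. [8] | $D_s^*D^*K^*$ | $D_{s1}D_1K^*$ |
|---|---|---|---|
| Twist two, LO | 2.51 | 2.49 | 3.74 |
| Twist two, $\alpha_s$ | 0.29 | −0.04 | −0.01 |
| Twist two, $\beta_0\alpha_s^2$ | – | −0.24 | −0.33 |
| Twist three | 0.61 | 0.62 | −0.81 |
| Twist four and $m_{K^*}^2$ | −0.29 | −0.38 | −0.50 |
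| Total | 3.13 | 2.44 | 2.09 |

The differences from Ref. [8] can be traced term by term. With $1+3L$ in place of $k_1$ and the asymptotic DA, our one-loop entry would be $+0.28$, close to the value found there. In addition, Eq. (22) of Ref. [8] has a $1/\Delta_u^2$ term accompanying the last term of Eq. (15). In our derivation it is cancelled by $2(e\cdot x)^2$; keeping it would change our twist-four entry to $-0.28$.

The one-loop correction is small because the regular and threshold parts nearly cancel at this scale. They do not cancel at two loops, so the size of the NLO term is a poor guide to the perturbative error. The two-loop terms without $\beta_0$ are unknown, and a sizeable scale dependence remains. At $\mu=3$ GeV ($\alpha_s=0.253$, $m=0.99$ GeV, $a_2=0.105$), the twist-two part of the vector coupling is larger by about 0.2. We therefore take the entire two-loop term as the truncation error. The errors are collected in Table III.

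**TABLE III.** Uncertainties of the couplings.

| Vertex | $a_2$ | Higher orders | Twist three | Twist four | $s_0$ | $M^2$ | Decay constants |
|---|---|---|---|---|---|---|---|
| $D_s^*D^*K^*$ | 0.31 | 0.24 | 0.15 | 0.19 | 0.12 | 0.05 | 0.12 |
| $D_{s1}D_1K^*$ | 0.45 | 0.33 | 0.20 | 0.25 | 0.10 | 0.16 | 0.24 |

Adding them in quadrature gives the results compared with earlier work in Table IV.

**TABLE IV.** Comparison with earlier determinations. The 3PSR entries are those of set I with an off-shell charmed meson.

| | This work | 3PSR [2] | LO LCSR [7] | NLO LCSR [8], central value |
|---|---|---|---|---|
| $g_{D_s^*D^*K^*}$ | $2.4\pm0.5$ | $4.77\pm0.63$ | $2.07\pm0.25$ | 3.13 |
| $g_{D_{s1}D_1K^*}$ | $2.1\pm0.7$ | $4.22\pm0.55$ | $3.24\pm0.23$ | – |

Both couplings are about half of the 3PSR values, so the corrections calculated here do not close the gap between the two methods.

Our errors do not cover violations of duality beyond the variation of $s_0$, nor the meson widths. As in Refs. [2,7], the $D_1$ is represented by one narrow pole, which is a crude approximation in this channel [15]. The axial result is accordingly the less reliable one. For use with other decay constants, its central value corresponds to $g\,f_{D_1}f_{D_{s1}}=0.103$ GeV$^2$.

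## IV. CONCLUSION

The leading-twist light-cone sum rules for the $D_s^*D^*K^*$ and $D_{s1}D_1K^*$ vertices were derived to all orders in the large-$\beta_0$ approximation, for a general DA. This takes the vector vertex beyond NLO, corrects its one-loop threshold term, and supplies the radiative corrections for the axial vertex. The formulas also apply to the $\rho$ and to bottom mesons.

Through order $\beta_0\alpha_s^2$, the couplings are $2.4\pm0.5$ and $2.1\pm0.7$. The vector coupling is about 20% below the latest NLO value. The gain is in perturbative order and in the central values, not in the size of the total error. Reducing that error requires a better value of $\phi(\frac12)$ and the remaining two-loop terms.

## Appendix–A

In this appendix Eqs. (12) and (13) are derived. We set $m=1$, $q^2=0$, $d=4-2\epsilon$ and $k_u=p+uq$.

**Diagrams.** The light quarks carry momenta $uq$ and $\bar uq$. The tree amplitude is $\hat e(\hat k_u+1)\hat e/\Delta_u$. Tracing with $\hat q$ and dividing by $4q\cdot p$ gives $1/\Delta_u$ for every $d$.

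A gluon containing $l-1$ quark loops has a propagator proportional to $(-\ell^2)^{-1-\nu}$, with $\nu=(l-1)\epsilon$ and hence $\tau=l\epsilon$. Its longitudinal part cancels in the on-shell amplitude, and the external self-energies are scaleless. Apart from the coupling, each remaining diagram follows from the insertion

$$
-\int\frac{d^d\ell}{i\pi^{d/2}}\,\frac{\gamma^\beta\cdots\gamma_\beta}{(-\ell^2)^{1+\nu}} .
$$

Give the charm line the Feynman parameter $\bar x$. In each diagram the shifted denominator is $\bar x(1-xK^2)-\ell^2$ and the charm momentum is $\ell+xK$, with $K$ specified below. Define

$$
R_j=\frac{\Gamma(\tau+j)}{(1-xK^2)^{\tau+j}},\qquad \langle X\rangle=\frac{2}{\Gamma(1+\nu)}\int_0^1dx\,x^{1+\nu}\,\bar x^{-\tau}X .
$$

*Self-energy.* Here $K=k_u$, and the numerator is $(2-d)x\hat K+d$. The insertion equals $\Sigma_1\hat K+\Sigma_2$, with

$$
\Sigma_1=(1-\epsilon)\langle R_0\rangle,\qquad \Sigma_2=-(2-\epsilon)\langle R_0/x\rangle .
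$$

Its contribution is

$$
T_S=\frac{2(\Sigma_1+\Sigma_2)}{\Delta_u^2}-\frac{\Sigma_1}{\Delta_u}. \tag{A1}
$$

At $K^2=1$ the integrals are Beta functions, and $\Sigma_1+\Sigma_2=\Sigma_0$.

*Vertex.* Give the light quark and the gluon the parameters $xt$ and $x\bar t$. Then $K=k_{u'}$ with $u'=u\bar t$, and the light-quark momentum is $\ell+u'q-\bar xK$. Under the trace, the numerator is $\hat e$ times

$$
\frac{(2-d)^2}{d}\,\ell^2+4xu'\,q\cdot p-2(1-\epsilon)x\bar xK^2-2\epsilon\bar x .
$$

We use $\partial_{u'}R_0=2x\,(q\cdot p)R_1$ and $xK^2R_{j+1}=R_{j+1}-(\tau+j)R_j$. The vertex factor becomes $\int_0^1 dt\,\bar t^{\,\nu}(A+u'\partial_{u'}B)$, where

$$
A=\langle(1-\epsilon)(1-\epsilon-\tau)R_0+R_1\rangle,\qquad B=-\langle R_0/\bar x\rangle .
$$

Integration by parts gives

$$
T_V=\frac1{\Delta_u}\left\{B(k_u^2)+\int_0^1dt\,\bar t^{\,\nu}\,[A-(1+\nu)B](k_{u\bar t}^2)\right\}. \tag{A2}
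$$

The other vertex follows from $u\to\bar u$ and $p^2\leftrightarrow p'^2$.

*Box.* Give the quark, antiquark and gluon the parameters $xt_1$, $xt_2$ and $xt_3$, with $t_1+t_2+t_3=1$. Then $K=k_{t_2+t_3u}$. The numerator, before and after the shift and symmetric integration, is

$$
(2-d)\,\frac{{\rm Tr}[\hat\ell\hat q\hat\ell\,\hat e(\hat k_u+\hat\ell)\hat e]}{4q\cdot p}\;\to\;(2-d)\left[x\bar x^2K^2+\frac{2-d}{d}(1+\bar x)\ell^2\right].
$$

Therefore

$$
T_B=(1-\epsilon)\int dt_2\,dt_3\,t_3^\nu\left\langle xR_2+\Big(\frac{1-\epsilon}{\bar x}-\epsilon-\tau\Big)xR_1\right\rangle . \tag{A3}
$$

**Reduction to Eq. (7).** As a function of $K^2$, $R_j$ has the spectral density $(xs-1)_+^{-\tau-j}/\Gamma(1-\tau-j)$. So $\langle R_0\rangle$, $\langle R_0/\bar x\rangle$ and $\langle R_0/x\rangle$ have the densities $J_0$, $J_1$ and $J_2$. The identity

$$
\int_{1/s}^1 dx\,\partial_x\big\{x^{2+\nu}[\bar x(xs-1)]^{-\tau}\big\}=0
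$$

shows that $\langle R_1\rangle$ has the density $-\tau J_1-(2-\epsilon-\tau)J_0$. It follows that $A$ has the density $\rho$, and $A-(1+\nu)B$ has the density $H$. For small positive $\tau$ no subtractions are needed.

For the vertex we combine denominators:

$$
\frac{1}{(1+\omega'-k_{u\bar t}^2)(1-k_u^2)}=\int_0^1\frac{d\lambda}{[1+\lambda\omega'-k^2_{u(1-\lambda t)}]^2}. \tag{A4}
$$

This has the form (7), with $\omega=\lambda\omega'$ and $y=u(1-\lambda t)$. Integrating over $u$ with $\phi(u)$ produces $\psi_+(\lambda t)$, and the other vertex produces $\psi_-(\lambda t)$.

Now add and subtract $\phi(y)$ from each $\psi_\pm$. The differences give the term $wH$ in Eq. (12). In the remainder $B$ cancels, leaving the term $2\rho/(1+\nu)$ in $N$.

In Eq. (A1) we first separate $2\Sigma_0/\Delta_u^2$, which gives the $\delta(\omega)$ term. The function $(\Sigma_1+\Sigma_2-\Sigma_0)/\Delta_u$ has the density $[(2-\epsilon)J_2-(1-\epsilon)J_0]/\omega$. Equation (A4) at $t=0$ then gives the other two terms under the integral in $N$.

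For the box, $xR_{j+1}=\partial R_j/\partial K^2$, so that

$$
T_B=\int dt_2\,dt_3\,t_3^\nu\int_1^\infty\frac{ds\;Y(s)}{(s-K^2)^2}.
$$

For $y<u$,

$$
\int dt_2\,dt_3\,t_3^\nu\,\delta(y-t_2-t_3u)=\frac{(y/u)^{1+\nu}}{1+\nu},
$$

and for $y>u$ one replaces $y/u$ by $\bar y/\bar u$. Integration with $\phi(u)$ gives $vY$ and the first term of $N$. This accounts for the whole bracket in Eq. (12).

Since $w(\lambda)=O(\lambda)$, the $\lambda$ integral converges near $\tau=0$. The only singularities there are simple poles, from $J_1$, from $\Sigma_0$ and from the upper limit in $N$. Hence $G$ is regular at the origin.

**Renormalization.** We follow Ref. [11]. After coupling renormalization, each quark loop supplies a factor $P\,(-\mu^2/\ell^2)^\epsilon\,b/(\epsilon+b)$. The sum of all chains is

$$
\frac ab\sum_{l\ge1}\frac{G(\epsilon,l\epsilon)}{l}\left(\frac{b}{\epsilon+b}\right)^l=a\sum_{n\ge1}\frac{b^{n-1}}{n\,\epsilon^n}\sum_{l=1}^n(-1)^{n-l}\binom nl\,G(\epsilon,l\epsilon).
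$$

At this order in $1/\beta_0$, the mass and DA counterterms act only on the tree amplitude. That amplitude is independent of $\epsilon$, so they remove pure poles.

The sum $\sum_{l=1}^n(-1)^{n-l}\binom nl\,l^j$ equals $(-1)^{n-1}$ for $j=0$, zero for $0<j<n$, and $n!$ for $j=n$. The finite part is therefore Eq. (13).

## Appendix–B

In this appendix the one- and two-loop functions are given explicitly. Let

$$
\sigma=1/s,\qquad r=1-\sigma,\qquad \Lambda=L+\tfrac53,\qquad X=\Lambda-\ln(\omega^2/s).
$$

At $\epsilon=0$, substituting $\bar x=rt$ in Eq. (9) and expanding through $O(\tau)$ gives

$$
\begin{aligned}
\mathcal KJ_0&=e^{\tau X}\{1-\sigma^2+\tau[\tfrac32(1-\sigma^2)+\sigma^2\ln s]\},\\
\mathcal KJ_2&=2e^{\tau X}\{r+\tau(r+\sigma\ln s)\},\\
\mathcal KJ_1&=2e^{\tau X}\{-1/\tau+\tau[\tfrac{\pi^2}{3}-{\rm Li}_2(r)]\}-\mathcal KJ_2 .
\end{aligned} \tag{B1}
$$

Hence $\tau\mathcal KH=-2+\tau H^{(1)}+\tau^2H^{(2)}+\dots$, with

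$$
H^{(1)}=2(h_1-X),\qquad H^{(2)}=2h_2+2h_1X-X^2 .
$$

The coefficients $Y^{(1,2)}$ of $\tau\mathcal KY$ have the same form, with $h_i\to c_i$. Here

$$
\begin{aligned}
h_1&=\sigma+\tfrac12\sigma^2-\tfrac32,& h_2&=\tfrac{\pi^2}3-{\rm Li}_2(r)-r-\tfrac34(1-\sigma^2)-(\sigma+\tfrac12\sigma^2)\ln s,\\
c_1&=\sigma+\sigma^2-1,& c_2&=\tfrac{\pi^2}3-{\rm Li}_2(r)-\tfrac32(1-\sigma^2)-(\sigma+\sigma^2)\ln s .
\end{aligned} \tag{B2}
$$

At $\tau=0$ and general $\epsilon$,

$$
\tau\mathcal KH=-2(1-\epsilon)\mathcal N,\qquad \tau\mathcal KY=-2(1-\epsilon)^2\mathcal N,\qquad \mathcal N=\frac{e^{\gamma_E\epsilon}}{P\,\Gamma(1-\epsilon)}=1-\tfrac53\epsilon-\tfrac13\epsilon^2+\dots
$$

The two terms of $\tau\mathcal KN$ tend to $\mp2\mathcal N(1-\epsilon)/(2-\epsilon)$ and cancel. Thus $N$ is needed only at $\epsilon=0$, where we write $\mathcal KN=n_1+\tau n_2+\dots$. Equations (10) and (B1) give

$$
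\frac{d(\mathcal KN)}{d\sigma}=(1+\tau X)\Big(\frac6r+2\sigma\Big)+\tau\Big[\frac3r-\frac2\sigma-3+\Big(\frac6{r^2}-\frac6r-2\sigma\Big)\ln s\Big]+O(\tau^2).
$$

For $s\to\infty$ the $J_i$ reduce to Beta functions, which fixes the integration constant:

$$
N\to-\frac{2}{(1-\tau)(1-\tau^2/4)}\;\frac{s^{-\tau}}{\Gamma(1+\tau)\Gamma(1-\tau)}. \tag{B3}
$$

The solution is

$$
\begin{aligned}
n_1={}&-6\ln r+\sigma^2-2,\\
n_2={}&\Lambda n_1+6\ln^2r-(7+2\sigma^2)\ln r+12\,{\rm Li}_2(r)-2\pi^2+\Big(2-2\sigma^2+\frac6\omega\Big)\ln s-\sigma-2 .
\end{aligned} \tag{B4}
$$

Finally, expand Eq. (11) as $w=\sum_j w_j\nu^j$ and $v=\sum_j v_j\nu^j$. Equation (13) yields

$$
\Phi_1=\phi(y)\,[n_1-2k_1\delta(\omega)]+\int_0^1\frac{d\lambda}\lambda\Big(H^{(1)}+\frac{16}3\Big)w_0+\Big(Y^{(1)}+\frac{22}3\Big)v_0, \tag{B5}
$$

$$
\begin{aligned}
\Phi_2={}&\phi(y)\,[n_2-2k_2\delta(\omega)]+\int_0^1\frac{d\lambda}\lambda\Big[\Big(H^{(2)}+\frac43\Big)w_0+\Big(H^{(1)}+\frac83\Big)w_1-w_2\Big]\\
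&+(Y^{(2)}+4)\,v_0+\Big(Y^{(1)}+\frac{11}3\Big)v_1-v_2 ,
\end{aligned} \tag{B6}
$$

where $H^{(i)}$ is evaluated at $1+\omega/\lambda$.

Besides the mass relation (14), the result passes the following checks.

1. **Evolution.** Apart from the mass term, $G(\epsilon,0)=-2\mathcal N\int du\,[V_\epsilon(y,u)]_+\,\phi(u)$. For $y<u$,
$$V_\epsilon=(y/u)^{1-\epsilon}\,[1-\epsilon+1/(u-y)],$$
with the mirror expression for $y>u$. At $\epsilon=0$ this is the Efremov–Radyushkin–Brodsky–Lepage kernel, and for $\epsilon\ne0$ it is its known large-$\beta_0$ extension [16].

2. **Massless forward limit.** The first factor of Eq. (B3) is the known large-$\beta_0$ Borel function of the unpolarized Bjorken sum rule [17]. This tests all orders.

3. **Zero momentum.** At $p^2=p'^2=0$ and $\epsilon=0$, the four diagrams sum directly to $\Gamma(1+\tau)\Gamma(1-\tau)(\frac43-\frac6\tau)$. This requires $\int_0^1d\sigma\,n_1=\frac{13}3$ and $\int_0^1d\sigma\,(n_2-\Lambda n_1)=\pi^2+\frac32$. Equation (B4) satisfies both.

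4. **Asymptotic DA at one loop.** The regular part of $\Phi_1/\phi(\frac12)$ tends to $-6\ln\omega-5+2\pi^2/3$ at threshold and to $\pi^2/3-4$ at infinity. It equals 9.83 at $\omega=\frac14$ and 3.73 at $\omega=1$. All four agree with Eq. (36) of Ref. [8].

5. **Pole-mass renormalon.** At $\epsilon=0$ and $\tau\to\frac12$, one has $2\Sigma_0\to-8/(1-2\tau)$, while $N\to8\,\omega^{-2\tau}$ near threshold. The poles cancel on integration over $\omega$, as they should when the $\overline{\rm MS}$ mass is used.
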